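\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,endnotes}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\fr}{\mathbf e}

\title{Exact Number Counts in Redshift and Distance:\\ Isotropic Counts Alone Imply a Friedmann Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the exact Geodesic-Light-Cone expression of the number counts from redshift to distance and flux, and we use it to recover the geometry from the counts. If all comoving observers in an expanding region see isotropic counts per unit redshift up to order $z^6$, the region is Friedmann--Lema\^itre--Robertson--Walker. No field equation, no distance measurement and no assumption on source evolution is needed. Order $z^4$ is sufficient, and optimal, when the sources are conserved or have constant evolution bias. Counts in luminosity distance, area distance or flux also force a Friedmann geometry if the sources are conserved. For evolving sources they do not: there are rotating models in which these counts are exactly Euclidean for every observer.
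\end{abstract}

\noindent\textbf{Keywords:} observational cosmology; number counts; light cone gauge; cosmological principle

\bigskip

Source counts are the simplest data provided by a survey, since they require only a direction and one radial label for each object. They underlie the measurement of galaxy clustering, as well as one of the main tests of cosmic isotropy \cite{EB}. It is therefore important to know what they imply about the geometry when no background model is assumed.

The covariant definition of the counts goes back to \cite{KS,Ellis}. Their linear relativistic corrections were computed in \cite{Yoo,BD,CL}, and a non-linear covariant decomposition was given in \cite{Ginat}. Fanizza, Gasperini and Marozzi \cite{FGM} found a compact exact expression for the counts per unit redshift in the Geodesic-Light-Cone (GLC) gauge \cite{GLC}, and proposed to extend it to the luminosity distance, which had been treated at first order in \cite{Fonseca}. Very recently, Clarkson, Maartens and Zazzera \cite{CMZ} added the linear counts in area distance, starting from an exact formula valid for any monotonic radial variable.

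These works compute the counts from a given geometry. The known results in the opposite direction use further data. An expanding dust solution of Einstein's equations is Friedmann--Lema\^itre--Robertson--Walker (FLRW) if all comoving observers find four observables to be isotropic: number counts, area distances, transverse velocities and lensing \cite{ENMSW,CM,Maartens}. Hasse and Perlick \cite{HP} showed that in an expanding region it is enough for all observers to see an isotropic distance--redshift relation up to order $z^3$. We know of no such theorem for the counts alone. The difficulty is that they mix the geometry with an unknown source density, whose evolution can imitate inhomogeneity for a single observer \cite{MHE}.

In this communication we first write the exact counts of \cite{FGM} for a general radial variable, allowing for caustics and turning points. This step is elementary. Our main result is the converse: the isotropy of the counts, by itself, characterizes the FLRW models. The method is to rewrite the exact counts in terms of the area distance of a conformally related metric, in which the density and the geometry can be separated.

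Let us consider a smooth spacetime of signature $(-+++)$, containing sources with velocity $u^\mu$ and proper density $n>0$. We denote by $a_\mu$, $\sigma_{\mu\nu}$ and $\omega_{\mu\nu}$ their acceleration, shear and vorticity. We assume throughout that they are expanding, and we define their evolution bias $b_e$ in the usual way:
\be
H\equiv\tfrac13\nabla_\mu u^\mu>0,\qquad b_e\equiv\frac{\nabla_\mu(nu^\mu)}{nH}.
\ee
The sources are conserved when $b_e=0$. An observer with velocity $v^\mu$ at the event $o$ looks in the direction $e^\mu$ along a past-directed ray, with affine parameter $\lambda$ and tangent $k^\mu$, where $k^\mu_o=-v^\mu+e^\mu$. The redshift is $1+z=u_\mu k^\mu$. Writing $k^\mu=(1+z)(-u^\mu+e^\mu)$ at the source, one has \cite{Ellis}
\be
\frac{dz}{d\lambda}=(1+z)^2H_\parallel,\qquad H_\parallel=H-a_\mu e^\mu+\sigma_{\mu\nu}e^\mu e^\nu .
\label{Hpar}
\ee
The area distance is given by $d_A^2=|\det\cD|$, where $\cD$ is the Jacobi matrix of the ray.

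The world-lines crossing a hypersurface are counted by the contraction of $nu^\mu$ with the volume form. On the three vectors obtained by varying $\lambda$ and $e$, this three-form equals $\pm n(1+z)\det\cD$, because the two Jacobi fields are orthogonal to $k^\mu$. Each crossing gives one image. Hence the standard relation
\be
dN=n\,(1+z)\,d_A^2\,d\lambda\,d\Omega
\label{dN}
\ee
also holds beyond caustics. Now let $X$ be any observable that is smooth along the ray where $d_A\neq0$. We split the set where $d_A\ne0$ and $dX/d\lambda\neq0$ into intervals, and change variable on each of them. By Sard's theorem, the critical values of $X$ form a set of measure zero. For almost every $X$, the density of the counts is therefore
\be
\cN_X\equiv\frac{dN}{dX\,d\Omega}=\sum\frac{n\,(1+z)\,d_A^2}{|dX/d\lambda|},
\label{master}
\ee
where the sum runs over the points of the ray at which the value $X$ is attained.\endnote{An additional singular term can arise only if $dX/d\lambda$ vanishes on a set of positive length. A single term of Equation~(\ref{master}) is Equation~(2.10) of \cite{CMZ}, where the branches produced by the maximum of $d_A$ are also discussed.} Besides $X=z$, we are interested in the family of distances
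\be
X_p=(1+z)^p\,d_A ,
\ee
whose counts will be denoted by $\cN_p$. It contains the area distance ($p=0$) and the luminosity distance ($p=2$).

In GLC coordinates the metric is
\be
ds^2=\Upsilon^2dw^2-2\Upsilon\,dw\,d\tau+\gamma_{ab}(d\theta^a-U^adw)(d\theta^b-U^bdw).
\ee
With the temporal and observational gauge choices of \cite{FGM} one has $d\tau/d\lambda=-1/\Upsilon$, $1+z=|u_\tau|/\Upsilon$ and $d_A^2d\Omega=\sqrt\gamma\,d^2\theta$, where $\gamma=\det\gamma_{ab}$. In the region covered by these coordinates, Equation~(\ref{master}) becomes
\be
\frac{dN}{dz\,d^2\theta}=\sum\frac{n\sqrt\gamma\,|u_\tau|}{|\pa_\tau(u_\tau/\Upsilon)|},\qquad
\frac{dN}{d\ln X_p\,d^2\theta}=\sum\frac{n\sqrt\gamma\,|u_\tau|}{\left|\pa_\tau\ln\left(\gamma^{1/4}\,|u_\tau/\Upsilon|^p\right)\right|}.
\label{glc}
\ee
For a monotonic redshift the first expression is the result of \cite{FGM}. The second, with $p=2$, is the extension proposed there.

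We now turn to the converse problem. We take comoving observers, $v^\mu=u^\mu$, and consider the complete sample of nearby sources, that is, the term of Equation~(\ref{master}) whose branch starts at the observer. It has a Taylor expansion
\be
\cN_X=\cN^{(2)}(o,e)\,X^2+\cN^{(3)}(o,e)\,X^3+\dots,
\ee
which need not converge. For $X=z$ we only use the directions in which $H_\parallel>0$ at $o$. We say that the counts are \emph{isotropic to order $j$} if $\cN^{(2)},\dots,\cN^{(j)}$ are independent of $e$ at every event $o$. Their dependence on $o$ is left free. We call the model \emph{FLRW} if near each event $g=-dt^2+S^2(t)\,h$, with $h$ of constant curvature, $u=\pa_t$ and $n=n(t)$. In such a model all counts are isotropic to all orders. We shall prove the following two statements.

\medskip
\noindent\textbf{(A)} \emph{If the counts in redshift are isotropic to order six, the model is FLRW. Order four is sufficient if any one of the following conditions holds: (i) $b_e$ is constant; (ii) $\omega_{\mu\nu}=0$; (iii) $n/H^2$ is not constant on any open set.}

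\medskip
\noindent\textbf{(B)} \emph{Let $p<1/4$ or $p>1$, and let the sources be conserved. If the counts in $X_p$ are isotropic to order six, the model is FLRW. Order four is sufficient if $\omega_{\mu\nu}=0$.}

\medskip
\noindent We shall also show that four cannot be replaced by three in either statement, and that conservation cannot be dropped in (B).

Let us begin with the lowest orders. Since $d_A=\lambda+O(\lambda^3)$, Equations~(\ref{Hpar}) and (\ref{master}) give
\be
\cN_z=\frac{n}{H_\parallel^3}\,z^2+\dots,\qquad
\cN_p=nX_p^2\Big\{1+\big[k^\mu\pa_\mu\ln n+(1-4p)H_\parallel\big]X_p+\dots\Big\},
\label{low}
\ee
with all coefficients evaluated at $o$. The sky average of $H_\parallel$ is $H>0$. In case (A) the polynomial $H_\parallel(e)$ is thus constant on a non-empty open part of the sphere, and hence on all of it. This gives $a_\mu=0$ and $\sigma_{\mu\nu}=0$. In case (B) the quadrupole of the square bracket gives $\sigma_{\mu\nu}=0$, and its dipole says that $a_\mu$ is the spatial gradient of $\ln n/(1-4p)$. We can treat the two cases together by defining
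\be
\hat g=e^{-2\psi}g,\qquad \psi=0\quad\text{in (A)},\qquad \psi=\frac{\ln n}{1-4p}\quad\text{in (B)}.
\ee
The acceleration in $\hat g$ is $a_\mu$ minus the spatial gradient of $\psi$, so the flow is geodesic and shear-free in $\hat g$.

Let $x^i$ be comoving coordinates and $t$ the proper time of $\hat g$ along the flow. The covariant velocity of a geodesic flow is Lie-transported, and vanishing shear means that the spatial metric changes only by a factor. Therefore, locally,
\be
\hat g=-\big(dt+A_i(x)\,dx^i\big)^2+V^{-2}(t,x)\,h_{ij}(x)\,dx^idx^j ,
\label{form}
\ee
and the expansion rate in $\hat g$ is $\hat H=-\dot V/V$, where a dot denotes $\pa_t$. We are free to shift $t$ by a function of $x$, which changes $A_i$ by a gradient, and to move a function of $x$ from $V$ into $h$.

We raise Latin indices with $h$, and call $\nabla_i$ and $\rho_{ij}$ its connection and Ricci tensor. Angular brackets denote the symmetric trace-free part. We also set
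\be
\delta_i=\nabla_i-A_i\pa_t,\qquad B^i=\varepsilon^{ijk}\pa_jA_k,\qquad\text{so that}\qquad \varepsilon^{ijk}\delta_j\delta_kf=-B^i\dot f
\label{comm}
\ee
for any scalar $f$. The operators $\delta_i$ and $\pa_t$ commute, and $B^i$ vanishes exactly where the vorticity does. We shall repeatedly use the fact that $x_{\la i}y_{j\ra}=0$ implies $x=0$ or $y=0$. Indeed, $x_{(i}y_{j)}$ has rank at most two, so it can be proportional to $h_{ij}$ only if it vanishes.

The main step is to introduce a further metric,
\be
\tilde g=W^{-2}\hat g,\qquad W=H^{-1/2}\quad\text{in (A)},\qquad W=e^{(p-1)\psi}\quad\text{in (B)}.
\label{opt}
\ee
Let $s$ be an affine parameter of $\tilde g$ along the ray, with $s_o=0$. We denote $d/ds$ by a prime, the tangent by $\tilde k$, and the area distance of $\tilde g$ by $D=s+O(s^3)$. The quantity $\cE=\tilde g(\pa_t,\tilde k)$ is the photon energy in $\hat g$, whose affine parameter is $\int W^2ds$. Applying Equation~(\ref{Hpar}) to $\hat g$, we find
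\be
\tilde k=\cE W^2\big(-\pa_t+Ve^i\delta_i\big),\qquad \cE'=\Gamma\cE^2,\qquad \Gamma\equiv\hat HW^2 ,
\label{ray}
\ee
where now $h_{ij}e^ie^j=1$. Recall that when a metric is multiplied by $C^2$, the element of affine length is multiplied by $C^2$ and the area distance by $C$, up to constants fixed at the observer.

In case (A) we have $\Gamma=1$. Choosing $\cE_o=1$ gives $\cE=1+z$, $ds=Hd\lambda$ and $D^2=H_oHd_A^2$. Thus the affine parameter of $\tilde g$ is a universal function of the redshift, and the exact counts take the form
\be
s=\frac{z}{1+z},\qquad \cN_z=\frac{e^{\phi}\,D^2}{H_o(1+z)},\qquad \phi\equiv\ln\frac n{H^2}.
\label{nfz}
\ee
In case (B) we have $\tilde g=e^{-2p\psi}g$, and we choose $ds=d\lambda$ at $o$. With $\Delta=\psi-\psi_o$ and $y=\ln(\cE/\cE_o)$, this gives
\[
ds=e^{-2p\Delta}d\lambda,\qquad D=e^{-p\Delta}d_A,\qquad e^y=e^{\Delta}(1+z),\qquad n=n_oe^{(1-4p)\Delta}.
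\]
All powers of $e^\Delta$ cancel in $X_p$ and in Equation~(\ref{dN}), leaving
\be
X_p=e^{py}D,\qquad dN=n_o\,e^yD^2\,ds\,d\Omega,\qquad \cN_p=n_oX_p^2\,\frac{e^{(1-3p)y}}{D'+p\,y'D}.
\label{nfp}
\ee
In both cases $\cE_o$ is independent of the direction.

Let $\cR=\tilde R_{\mu\nu}\tilde k^\mu\tilde k^\nu$ and $\Psi$ be the Ricci and Weyl focusing scalars of $\tilde g$. The Jacobi equation gives (see Appendix B)
\be
\ln\frac{D^2}{s^2}=-\frac{\cR}{6}s^2-\frac{\cR'}{12}s^3-\left(\frac{\cR''}{40}+\frac{\cR^2}{360}+\frac{|\Psi|^2}{90}\right)s^4+O(s^5).
\label{Dser}
\ee
We denote by $c_j$ the Taylor coefficients of $\ln(e^\phi D^2/s^2)$ in $s$ in case (A), and those of $\ln(\cN_p/X_p^2)$ in $X_p$ in case (B). Isotropy to order $j+2$ implies that $c_1,\dots,c_j$ are independent of the direction. From Equations~(\ref{nfz})--(\ref{Dser}) we obtain
\begin{align}
\text{(A):}\quad&c_1=\phi',&&c_2=\frac{\phi''}2-\frac{\cR}6,&&c_4=-\frac{|\Psi|^2}{90}+\dots,\label{cA}\\
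\text{(B):}\quad&c_1=(1-4p)\,y',&&c_2=\frac{\cR}4+\frac{1-5p}2\,y''+\frac{p(9p-2)}2\,y'^2,&&c_4=\frac{|\Psi|^2}{36}+\dots.\label{cB}
\end{align}
The dots stand for products of the derivatives $\phi^{(j)}$ or $y^{(j)}$, with $j\geq1$, and $\cR^{(j)}$, with $j\ge0$. If we assign them the weights $j$ and $j+2$ respectively, each product has total weight four.

Because isotropy holds at every event, it gives identities that can be differentiated along the rays. Let $\cP_j$ be the set of sums of functions $\cE^lM_{\mu_1\dots\mu_j}\tilde k^{\mu_1}\cdots\tilde k^{\mu_j}$, where $l$ is an integer and $M$ is a smooth tensor field. At fixed $\cE$ these are polynomials of degree at most $j$ in $e^i$, so they have no multipoles above $\ell=j$. Since $\cE$ is linear in $\tilde k$, we have $\cP_j\subset\cP_{j+1}$. Degrees add under multiplication, and Equation~(\ref{ray}) shows that $d/ds$ maps $\cP_j$ into $\cP_{j+1}$.

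In case (A) the isotropy of $c_1$ gives
\be
\delta_i\phi=0,
\label{dphi}
\ee
so that $\phi'=-\cE W^2\dot\phi$ belongs to $\cP_0$. In case (B), $y'=\Gamma\cE$ belongs to $\cP_0$. In both cases the isotropy of $c_2$ then implies $\cR\in\cP_1$. In other words, the quadrupole of $\cR$ vanishes. Using the curvature computed in Appendix A, this condition reads
\be
\rho_{\la ij\ra}+\delta_{\la i}P_{j\ra}+P_{\la i}P_{j\ra}-2\zeta_{\la i}\zeta_{j\ra}=\tfrac12V^2B_{\la i}B_{j\ra},
\label{quad}
\ee
where
\[
\alpha_i=\delta_i\ln V,\qquad\zeta_i=\delta_i\ln W,\qquad P_i=\alpha_i+2\zeta_i .
\]

Let us first suppose that the flow is irrotational and that the counts are isotropic to order four. We can then set $A_i=0$, and work on the product of a time interval with a coordinate ball. Appendix A gives $\tilde R_{ti}=2W^{-1}\pa_iY$, with $Y=\dot W-\hat HW$. By Equation~(\ref{ray}), the dipoles of $\cR$, $\phi''$ and $y''$ are $\cE^2W^2Ve^i$ times $-4W\pa_iY$, $-2W\dot\phi\,\pa_iW$ and $\pa_i\Gamma$, respectively. Here we have used $\phi=\phi(t)$, which follows from Equation~(\ref{dphi}). The dipole of $c_2$ therefore vanishes if and only if
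\be
\text{(A):}\quad\pa_iY=\tfrac32\dot\phi\,\pa_iW,\qquad\qquad\text{(B):}\quad2W\pa_iY=(1-5p)\,\pa_i\Gamma .
\label{dip}
\ee

In case (A) we have $\hat H=W^{-2}$, and Equation~(\ref{dip}) integrates to
\be
\dot W=W^{-1}+\tfrac32\dot\phi\,W+m(t)
\label{Wdot}
\ee
for some function $m(t)$. Define $q=mW$, $G_1=(1+q)/W^2$ and $G_2=(2+q)/W^2$. Taking the gradients of $\dot V/V=-W^{-2}$ and of $\dot W/W$, we find
\be
\dot\zeta_i=-G_2\zeta_i,\qquad\dot P_i=-2G_1\zeta_i,\qquad\pa_iG_1=-G_2\zeta_i,\qquad\pa_iG_2=-\frac{4+q}{W^2}\,\zeta_i .
\label{evol}
\ee
Since $\rho_{ij}$ does not depend on time, the time derivative of Equation~(\ref{quad}) is
\be
G_1Z_{ij}=3G_2\,\zeta_{\la i}\zeta_{j\ra},\qquad Z_{ij}\equiv\nabla_{\la i}\zeta_{j\ra}+2P_{\la i}\zeta_{j\ra}.
\label{Z}
\ee
Equation~(\ref{evol}) also gives $\dot Z_{ij}=-G_2Z_{ij}-3qW^{-2}\zeta_{\la i}\zeta_{j\ra}$. We differentiate Equation~(\ref{Z}) once more, multiply by $G_1$, and use Equation~(\ref{Z}) to eliminate $Z_{ij}$. The result is
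\be
\left(G_2\dot G_1-G_1\dot G_2+G_1G_2^2-qW^{-2}G_1^2\right)\zeta_{\la i}\zeta_{j\ra}=0 .
\ee
The bracket equals $W^{-6}[W^2\dot q+(1+q)(4+3q)]$. Evaluating $\dot q$ with Equation~(\ref{Wdot}), we arrive at
\be
\left[4(1+mW)^2+\left(\dot m+\tfrac32m\dot\phi\right)W^3\right]\zeta_{\la i}\zeta_{j\ra}=0 .
\label{poly}
\ee

At fixed $t$ the square bracket is a polynomial in $W$ with constant term $4$, so it has finitely many roots. If $\zeta_i$ were non-zero at some point, $W$ would take a whole interval of values at nearby points of the same slice, and all of them would be roots. Hence $\zeta_i=0$. It follows that $H$ and $n=H^2e^\phi$ depend only on $t$, and that $V$ does too after a rescaling of $h$. Equation~(\ref{quad}) reduces to $\rho_{\la ij\ra}=0$. A three-dimensional Einstein metric has constant curvature, so the model is FLRW. No assumption on source evolution has been used.

In case (B), conservation means that $ne^{3\psi}V^{-3}=W^{-4}V^{-3}$ does not depend on $t$. Whether or not the flow rotates, we can thus rescale $h$ so that
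\be
V=W^{-4/3},\qquad\hat H=\frac43\frac{\dot W}W,\qquad He^{\psi}=\dot\psi+\hat H=\frac{4p-1}{3(p-1)}\frac{\dot W}W .
\label{cons}
\ee
For the allowed values of $p$, the assumption $H>0$ then gives $\dot W>0$ and $\hat H>0$. In the irrotational case we insert $Y=-\dot W/3$ and $\Gamma=4W\dot W/3$ in Equation~(\ref{dip}), and obtain
\be
(3-10p)\,W\pa_i\dot W+(2-10p)\,\dot W\pa_iW=0 .
\ee
Its solution is
\be
W^\kappa=f(t)+C(x),\qquad\kappa=\frac{5(1-4p)}{3-10p}>0,\qquad\dot f>0 .
\ee
Since $P_i=2\zeta_i/3$, Equation~(\ref{quad}) becomes
\be
\rho_{\la ij\ra}+\frac2{3\kappa}\frac{\nabla_{\la i}\nabla_{j\ra}C}{f+C}-\frac{2(3\kappa+7)}{9\kappa^2}\frac{\pa_{\la i}C\,\pa_{j\ra}C}{(f+C)^2}=0 .
\ee
At fixed $x$ the variable $f+C$ ranges over an interval, so the three terms vanish separately. Thus $C$ is constant and $h$ has constant curvature. The functions $W$, $V$, $\psi$ and $n$ depend only on $t$, and the model is again FLRW.

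It remains to exclude rotation. Suppose that $B^i\neq0$ on some open set, and consider first case (A) with isotropy to order four. Equations~(\ref{comm}) and (\ref{dphi}) give $\dot\phi=0$, so $n/H^2$ is locally constant there. This already contradicts condition (iii).

Under condition (i), the equation $\dot\phi=0$ reads $2\dot H=(b_e-3)H^2$. We can then separate the powers of $t$, as is done for shear-free dust in \cite{SSS}. If $b_e=3$, then $H=H(x)$ and $V=e^{-Ht}$ after a rescaling of $h$. The left-hand side of Equation~(\ref{quad}) is a polynomial in $t$ and the right-hand side is a non-zero exponential, which is impossible. If $b_e\neq3$, a shift of $t$ and a rescaling of $h$ give $H=\beta/t$ and $V=|t|^{-\beta}$, with $\beta=2/(3-b_e)$. Then $\alpha_i=\beta A_i/t$ and $\zeta_i=-A_i/(2t)$, and Equation~(\ref{quad}) becomes
\be
\rho_{\la ij\ra}+\frac{\beta-1}t\,\nabla_{\la i}A_{j\ra}+\frac{\beta^2-\beta-\frac12}{t^2}\,A_{\la i}A_{j\ra}=\frac12\,|t|^{-2\beta}B_{\la i}B_{j\ra}.
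\ee
Unless $\beta=1/2$ or $\beta=1$, the power on the right is independent of those on the left, so $B_i=0$. For $\beta=1/2$ the $t^{-2}$ term gives $A_i=0$ on an open set, so again $B_i=0$. For $\beta=1$ it says that $A_iA_j+B_iB_j$ is proportional to $h_{ij}$. This tensor has rank at most two, so it vanishes. Each case is a contradiction, and the order-four part of (A) is proved.

Suppose finally that the counts are isotropic to order six, in either case. We have seen that $\phi^{(j)}$ or $y^{(j)}$ belongs to $\cP_{j-1}$, and that $\cR^{(j)}\in\cP_{j+1}$. Every factor in the terms omitted from $c_4$ thus has a degree smaller than its weight, and these terms belong to $\cP_3$. The $\ell=4$ multipole of $c_4$ comes entirely from $|\Psi|^2$. We show in Appendix B that it vanishes only if the Weyl tensor does.\endnote{The use of the fourth-order coefficient of a volume element to isolate a square of the curvature is borrowed from Ledger's conditions for harmonic Riemannian manifolds \cite{Besse}. Note that the isotropy of $\cN^{(5)}$ is not used, and that only the $\ell=4$ multipole of $\cN^{(6)}$ is needed.}

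By Appendix A, the vanishing of the magnetic and electric parts of the Weyl tensor reads
\be
\nabla_{\la i}B_{j\ra}+3\alpha_{\la i}B_{j\ra}=0,\qquad\rho_{\la ij\ra}+\delta_{\la i}\alpha_{j\ra}+\alpha_{\la i}\alpha_{j\ra}=V^2B_{\la i}B_{j\ra}.
\label{weyl}
\ee
The time derivative of the first equation gives $\dot\alpha_i=0$ on the open set where $B^i\neq0$. The left-hand side of the second is then independent of time, which forces $\dot V=0$. This contradicts $\hat H>0$.\endnote{This step is a form of the Herglotz--Noether theorem for conformally flat spacetimes \cite{WE,Hu}.} The flow is therefore irrotational, and the argument given above applies. This completes the proof of (A) and (B).

As a first example, consider $g=-dt^2+S^2(t)\,h$ with $\dot S>0$, $u=\pa_t$ and $n=S^{-3}$, where $h$ is any metric whose curvature is not constant. The sources are conserved and irrotational. By Equations~(\ref{low}), (\ref{cA}) and (\ref{cB}), the counts in $z$ and in $X_p$ are isotropic to order three, but the model is not FLRW. Order four is therefore optimal in the cases in which we have shown it to be sufficient.

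As a second example, let $\xi^\mu$ be a future-directed timelike conformal Killing vector on a region of Minkowski spacetime, with flat norm $|\xi|$. For $p\neq1$ take
\be
g_{\mu\nu}=|\xi|^{-2p/(p-1)}\eta_{\mu\nu},\qquad u^\mu\propto\xi^\mu,\qquad n=|\xi|^{(4p-1)/(p-1)} .
\label{ex}
\ee
Here $e^{(p-1)\psi}=1/|\xi|$, the metric $\tilde g$ is flat, and $\xi^\mu$ is a unit Killing vector of $\hat g=\eta/|\xi|^2$. Equation~(\ref{nfp}) applies with $y=0$ and $D=s$, and gives
\be
\cN_p=n_o\,X_p^2
\label{eucl}
\ee
exactly, for every observer and in every direction. Now choose $\xi=\mp x^\mu\pa_\mu+\varpi\,(x^1\pa_2-x^2\pa_1)$, with the upper sign for $p>1$ and the lower sign for $p<1$. Then $He^\psi=1/|p-1|>0$, the vorticity is non-zero for $\varpi\neq0$, and $b_e=4(1-p)$. For the luminosity distance this is an expanding and rotating model, with $g=|\xi|^{-4}\eta$ and $n=|\xi|^7$, whose counts are exactly Euclidean. Conservation is thus essential in (B), whereas by (A) no source evolution can hide a departure from FLRW in the redshift counts.

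Some restriction on $p$ is also necessary. For $p=1$, any metric $g=e^{2\psi}\eta$ with $u=e^{-\psi}\pa_0$ and $n=e^{-3\psi}$ has conserved sources and satisfies Equation~(\ref{eucl}).

Statement (B) also applies to surveys that measure neither redshifts nor distances. A source with spectral luminosity $L_\nu\propto\nu^{-\alpha_{\rm sp}}$ has flux density $F=L_\nu/(4\pi X_p^2)$, with $p=(3+\alpha_{\rm sp})/2$. Suppose that the sources are conserved and share a spectral index $\alpha_{\rm sp}>-1$, and that their luminosities are bounded and have the same distribution everywhere. The coefficient of $F^{-(j+1)/2}$ in the number of nearby sources brighter than $F$, per unit solid angle, is then a positive constant times $\cN^{(j)}$. Hence the model is FLRW if every comoving observer finds these bright counts to be isotropic up to order $F^{-7/2}$. The test of \cite{EB} looks for the anisotropy of flux counts predicted within an FLRW model, and this result is a non-perturbative converse to it.

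To conclude, the exact counts contain enough information to replace the four observables and the field equations used in \cite{ENMSW,CM,Maartens}. For conserved sources counted in redshift, three Taylor coefficients suffice. This is the same number as in the distance theorem of \cite{HP}, although the counts involve the additional unknown function $n$.

Two questions are left open. For rotating flows we have not determined whether order six can be lowered, either in (B) or in the case of (A) where conditions (i)--(iii) all fail. Moreover, our statements concern exact isotropy for a smooth distribution of sources, and we have not proved that nearly isotropic counts imply a nearly FLRW geometry.

\section*{Abbreviations}
\begin{tabular}{@{}ll}
FLRW & Friedmann--Lema\^itre--Robertson--Walker\\
GLC & Geodesic Light-Cone
\end{tabular}

\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
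To obtain the curvature used in Equations~(\ref{quad}), (\ref{dip}) and (\ref{weyl}), we write
\be
\tilde g=Q^{-2}\bar g,\qquad Q=VW,\qquad\bar g=-V^2(dt+A_idx^i)^2+h .
\ee
An orthonormal frame of $\bar g$ is formed by $\fr_0=V^{-1}\pa_t$ and by the vectors $\fr_i$ obtained from an orthonormal frame of $h$ through the replacement $\pa_i\to\pa_i-A_i\pa_t$. Set $\omega_i=VB_i/2$ and $\Omega_{ij}=\varepsilon_{ijk}\omega_k$. Then $[\fr_0,\fr_i]=\alpha_i\fr_0$, and the part of $[\fr_i,\fr_j]$ along $\fr_0$ is $-2\Omega_{ij}\fr_0$. The Levi-Civita connection is therefore
\be
\bar\nabla_0\fr_0=\alpha_j\fr_j,\quad\bar\nabla_i\fr_0=-\Omega_{ij}\fr_j,\quad\bar\nabla_0\fr_i=\alpha_i\fr_0-\Omega_{ij}\fr_j,\quad\bar\nabla_i\fr_j=\nabla_i\fr_j-\Omega_{ij}\fr_0 .
\ee
With $\bar R(\mathbf x,\mathbf y)=[\bar\nabla_{\mathbf x},\bar\nabla_{\mathbf y}]-\bar\nabla_{[\mathbf x,\mathbf y]}$, it follows that
\begin{align}
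K_{ij}&\equiv\bar g\big(\bar R(\fr_i,\fr_0)\fr_0,\fr_j\big)=\delta_{(i}\alpha_{j)}+\alpha_i\alpha_j+\Omega_{ik}\Omega_{jk},\\
L_{ij}&\equiv\bar g\big(\bar R(\fr_k,\fr_i)\fr_j,\fr_k\big)=\rho_{ij}+3\,\Omega_{ik}\Omega_{jk},\\
M_{ijk}&\equiv\bar g\big(\bar R(\fr_i,\fr_j)\fr_0,\fr_k\big)=\delta_j\Omega_{ik}-\delta_i\Omega_{jk}+2\,\Omega_{ij}\alpha_k .
\end{align}
The trace-free part of $\Omega_{ik}\Omega_{jk}$ is $-\omega_{\la i}\omega_{j\ra}$, and the spatial Ricci tensor is $\bar R_{ij}=L_{ij}-K_{ij}$.

Up to a multiple of the metric, $\tilde R_{\mu\nu}=\bar R_{\mu\nu}+2Q^{-1}\bar\nabla_\mu\bar\nabla_\nu Q$. Hence
\be
\tilde R_{\la ij\ra}=\rho_{\la ij\ra}-\delta_{\la i}\alpha_{j\ra}-\alpha_{\la i}\alpha_{j\ra}-2\omega_{\la i}\omega_{j\ra}+2Q^{-1}\delta_{\la i}\delta_{j\ra}Q .
\ee
Setting this to zero, with $\delta_i\ln Q=\alpha_i+\zeta_i$, gives Equation~(\ref{quad}). When $A_i=0$ we have $M_{ijk}=0$, so $\bar R_{ti}=0$ and
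\be
\tilde R_{ti}=\frac{2V}Q\,\pa_i\frac{\dot Q}V=\frac2W\,\pa_i\big(\dot W-\hat HW\big).
\ee
Finally, the electric and magnetic parts of the Weyl tensor of $\bar g$ are
\begin{align}
\mathsf E_{ij}&=K_{\la ij\ra}+\tfrac12\bar R_{\la ij\ra}=\tfrac12\left(\rho_{\la ij\ra}+\delta_{\la i}\alpha_{j\ra}+\alpha_{\la i}\alpha_{j\ra}-V^2B_{\la i}B_{j\ra}\right),\\
\pm\mathsf H_{ij}&=\tfrac12\varepsilon_{kl\la i}M^{kl}{}_{j\ra}=\delta_{\la i}\omega_{j\ra}+2\alpha_{\la i}\omega_{j\ra}=\tfrac12V\left(\nabla_{\la i}B_{j\ra}+3\alpha_{\la i}B_{j\ra}\right),
\end{align}
where the sign depends on the orientation. Their vanishing is conformally invariant and gives Equation~(\ref{weyl}).

\section*{Appendix B}
\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}
The Jacobi matrix of $\tilde g$ satisfies $\cD''=-T\cD$, with $\cD(0)=0$ and $\cD'(0)=1$. The symmetric $2\times2$ tidal matrix $T$ obeys ${\rm tr}\,T=\cR$ and ${\rm tr}\,T^2=\cR^2/2+2|\Psi|^2$. Solving order by order, we find
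\be
\frac{\cD}s=1-\frac T6s^2-\frac{T'}{12}s^3+\left(\frac{T^2}{120}-\frac{T''}{40}\right)s^4+O(s^5).
\ee
The trace of the logarithm of this expression is Equation~(\ref{Dser}), and Equation~(\ref{cA}) follows at once.

For Equation~(\ref{cB}) we use $D'=1-\cR s^2/4+\dots$ in Equation~(\ref{nfp}), which gives
\be
\ln\frac{\cN_p}{n_oX_p^2}=(1-4p)\,y's+\left(\frac{\cR}4+\frac{1-5p}2\,y''+\frac{p^2}2\,y'^2\right)s^2+\dots
\ee
We then substitute $s=X_p-p\,y'X_p^2+\dots$ to obtain $c_1$ and $c_2$. The Weyl scalar first enters $D$ through the term $-|\Psi|^2s^5/180$, and so contributes $|\Psi|^2s^4/36$ to $-\ln(D'+p\,y'D)$. Its effect on the relation between $s$ and $X_p$ appears only at the next order.

It remains to study the $\ell=4$ multipole of $|\Psi|^2$. Up to a non-zero factor whose modulus is independent of the direction, $\Psi=\mathsf W_{ij}m^im^j$. Here $\mathsf W=\mathsf E+i\mathsf H$, and $m^i$ is a suitably oriented complex null vector spanning the screen. We have $2m^i\bar m^j=h^{ij}-e^ie^j\pm i\varepsilon^{ijk}e_k$, and therefore
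\be
\big|\mathsf W_{ij}m^im^j\big|^2=\tfrac14\,\big(\mathsf W_{ij}e^ie^j\big)\big(\bar{\mathsf W}_{kl}e^ke^l\big)+\text{terms of degree at most three in }e .
\ee
The $\ell=4$ multipole vanishes if and only if this quartic form is divisible by $h_{ij}e^ie^j$. In three variables the latter polynomial is irreducible over the complex numbers, so it must divide one of the two factors. Then $\mathsf W_{ij}$ is proportional to $h_{ij}$. Being trace-free it is zero, and the Weyl tensor vanishes.

\theendnotes

\end{document}
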